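\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\na{\nabla}
\def\pa{\partial}
\def\vphi{\varphi}
\def\ou{\overline u}
\def\og{\overline \gamma}
\def\ug{\underline \gamma}
\def\J{\mathscr J}
\def\capa{{\rm cap}}
\def\qed{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Random Homogenization of an Obstacle Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Caffarelli and Mellet on obstacle
problems in domains perforated by holes with stationary ergodic capacities.
The corrector is obtained by subtracting from the capacitary potential of each
hole its own mollification, which handles every shape and every dimension
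$n\geq 2$ at once.
\end{abstract}

\section{Introduction}

Fix a probability space $(\Omega,\mathcal F,\mathcal P)$, a bounded open set
$D\subset\RR^n$ with $n\geq2$, and $f\in L^2(D)$. Given $\eps>0$ and
$\omega\in\Omega$, a hole $S_\eps(k,\omega)$ (a Borel set, possibly empty) is
placed near each point $\eps k$ of the lattice $\eps\ZZ^n$. We write
$$
T_\eps=D\cap\bigcup_{k\in\ZZ^n}S_\eps(k,\omega),\qquad
K_\eps=\{v\in H^1_0(D)\,;\ v\geq0\mbox{ on }T_\eps\},
$$
and we want to find the limit, as $\eps\to0$, of the unique solution
$u^\eps\in K_\eps$ of the obstacle problem
\begin{equation}\label{eq:inf}
\J(u^\eps)=\min_{v\in K_\eps}\J(v),\qquad
\J(v)=\int_D\frac12|\na v|^2-fv\,dx .
\end{equation}

Problems of this type go back to L. Carbone and F. Colombini \cite{CC} and to
E. De Giorgi, G. Dal Maso and P. Longo \cite{DDL}. For periodic holes of
critical size, D. Cioranescu and F. Murat \cite{CM1,CM2} showed that the
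constraint turns into a zero order term, so that the limit solves
$$
-\Delta\ou-\alpha_0\ou_-=f\quad\mbox{ in }D
$$
(throughout, $v_\pm=\max(0,\pm v)$). L. Caffarelli and A. Mellet \cite{CaM}
obtained the same equation for holes of random size and shape whose capacities
form a stationary ergodic process. They first treat balls, by means of an
auxiliary obstacle problem and the subadditive ergodic theorem. Other shapes are
then reached through an expansion of the capacitary potentials at infinity and
a gluing argument, and the proof ends with a lower semicontinuity result from
\cite{CM2}.

M. Focardi \cite{F1,F2} gave another approach, by $\Gamma$-convergence, and
identified $\alpha_0$ as the expected capacity. It relies on a joining lemma in
the manner of N. Ansini and A. Braides \cite{AB} and on the uniform convergence
of relative capacities to global ones. For the Dirichlet problem, holes of
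general shape are treated by A. Khrabustovskyi and O. Post \cite{KP} with
pointwise decay estimates for the potentials, and by N. Sato \cite{S} with the
maximum principle and a comparison of capacities due to Maz'ya. The papers
\cite{GHV,S,DFZ} allow the holes to cluster, and \cite{F1,F2,DFZ} cover
nonlinear and nonlocal energies; we do not consider these extensions.

\vspace{10pt}

The purpose of this note is to prove the theorem of \cite{CaM} with none of
these tools. If $U$ is the capacitary potential of a hole and $\rho_\eps$ is a
radial mollifier at scale $\eps$, we use the corrector
$$
w=U-\rho_\eps*U .
$$
By the mean value property, $w$ vanishes identically near the boundary of the
cell, so there is nothing to glue. Outside the hole, $\Delta w$ is a bounded
function whose integral is exactly the capacity, so the ordinary ergodic theorem
applies to it directly. We then pass to the limit in the Euler--Lagrange
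inequality with one family of test functions, and no lower bound for the energy
is needed.

The general scheme is Tartar's method of oscillating test functions, as used in
\cite{CM1,CM2,CaM}. Treating $u^\eps_+$ and $u^\eps_-$ separately is also a
familiar device for unilateral problems (see \cite{CM2,CMT}), and we claim no
novelty for Lemma \ref{lem:plus} below. That a charge can be smeared radially
without changing its potential far away is Newton's theorem, which L. Onsager
\cite{O} put to use in electrostatics. Our contribution is to build the corrector
in this way, which we have not seen done before.

\vspace{10pt}

The precise statements are in Section \ref{sec:main}. In Section \ref{sec:thm},
we derive the theorem from the existence of the corrector, which is constructed
for one hole in Section \ref{sec:one} and for the whole lattice in
Section~\ref{sec:all}. Apart from basic facts on Sobolev spaces, distributions
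and harmonic functions, the only result we quote is the pointwise ergodic theorem.

\section{Assumptions and Main result}\label{sec:main}

We make three assumptions, the first two for almost every $\omega$ and all small
$\eps$. The first one keeps the holes apart:
\vspace{10pt}

{\bf Assumption 1:} $S_\eps(k,\omega)\subset B_{\eps/4}(\eps k)$ for all
$k\in\ZZ^n$.
\vspace{10pt}

To measure the size of a set $S\subset B_{\eps/4}(\eps k)$, we use the space
$$
X=\left\{\begin{array}{ll}
\{h\in L^{2n/(n-2)}(\RR^n)\,;\ \na h\in L^2(\RR^n)\}&\mbox{ if }n\geq3,\\[5pt]
H^1_0(B_1(\eps k))\ \mbox{ (extended by zero)}&\mbox{ if }n=2,
\end{array}\right.
$$
which is a Hilbert space for the norm $\|\na h\|_{L^2}$, and we set
\begin{equation}\label{eq:cap}
\capa(S)=\inf\left\{\int_{\RR^n}|\na h|^2\,dx\,;\ h\in X,\ h\geq1\mbox{ on }S\right\}.
\end{equation}
For $n\geq3$, cutting $h$ off at a large radius shows that the infimum is the same
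over the functions of $H^1(\RR^n)$ that vanish at infinity, as in \cite{CaM}.
\vspace{10pt}

{\bf Assumption 2:} There are a constant $\og$ and a process
$\gamma:\ZZ^n\times\Omega\to[0,\og]$, independent of $\eps$, such that
$$
\capa(S_\eps(k,\omega))=\eps^n\gamma(k,\omega)\quad\mbox{ for all }k\in\ZZ^n .
$$

{\bf Assumption 3:} The process $\gamma$ is stationary ergodic, that is, the law of
$(\gamma(k,\cdot))_{k\in\ZZ^n}$ is invariant and ergodic under the shifts of
$\ZZ^n$.
\vspace{10pt}

Two comments are in order. First, Assumptions 2 and 3 are those of \cite{CaM},
while Assumption 1 is weaker than its counterpart there, where the radius $\eps/4$
is replaced by $M\eps^{n/(n-2)}$ if $n\geq3$ and by $\exp(-M\eps^{-2})$ if $n=2$.
Second, equalities and inequalities ``on'' a set are understood almost
everywhere, both in $K_\eps$ and in (\ref{eq:cap}). They may equally be
understood quasi-everywhere in both places, as is appropriate for thin holes, and
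the proof is then word for word the same.

\vspace{10pt}

The result is the following:

\begin{theorem}\label{thm:1}
Let $n\geq2$, let Assumptions 1--3 hold, and set $\alpha_0=\EE[\gamma(0,\cdot)]$.
For almost every $\omega$, the solution $u^\eps$ of (\ref{eq:inf}) converges weakly
in $H^1_0(D)$, as $\eps\to0$, to the unique minimizer $\ou$ of
$$
\J_0(v)=\int_D\frac12|\na v|^2+\frac12\alpha_0v_-^2-fv\,dx,\qquad v\in H^1_0(D).
$$
Equivalently, $\ou$ is the unique weak solution of
\begin{equation}\label{eq:lim}
\left\{\begin{array}{ll}
-\Delta\ou-\alpha_0\ou_-=f&\mbox{ in }D,\\[5pt]
\ou=0&\mbox{ on }\pa D.
\end{array}\right.
\end{equation}
In particular $\alpha_0\geq0$, and $\alpha_0\geq\ug>0$ whenever $\gamma$ is bounded
below by a constant $\ug>0$.
\end{theorem}

This contains Theorem 2.1 of \cite{CaM} (in the numbering of the arXiv version),
as well as the case of planar holes of arbitrary shape, which is announced there
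without proof.

\vspace{10pt}

All the information we need about the holes is collected in the next
proposition. From now on, $C$ denotes constants that depend only on $n$, $D$
and $\og$.

\begin{proposition}\label{prop:1}
For almost every $\omega$ and all small $\eps$, there exist $w^\eps\in H^1(D)$ and
$g^\eps\in L^2(D)$ such that:
\begin{enumerate}
\item[(i)] $w^\eps\to0$ weakly in $H^1(D)$ and strongly in $L^2(D)$.
\item[(ii)] $|w^\eps-1|\leq C\sqrt\eps$ on $T_\eps$.
\item[(iii)] If $v\in H^1(D)$ has compact support in $D$ and $v=0$ on $T_\eps$, then
$$\int_D\na w^\eps\cdot\na v\,dx=-\int_Dg^\eps v\,dx .$$
\item[(iv)] $g^\eps\to\alpha_0$ weakly in $L^2(D)$.
\end{enumerate}
\end{proposition}

We first show how the theorem follows from it.

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm}

Fix $\omega$ for which Proposition \ref{prop:1} holds, and let
$$
L_\eps(v)=\int_D\na u^\eps\cdot\na v-fv\,dx,\qquad v\in H^1_0(D).
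$$
For $t\geq0$ and $v\in K_\eps$, both $u^\eps+tv$ and $tu^\eps$ belong to $K_\eps$.
The minimality of $u^\eps$ therefore gives
\begin{equation}\label{eq:EL}
L_\eps(v)\geq0\quad\mbox{ for all }v\in K_\eps,\qquad L_\eps(u^\eps)=0 .
\end{equation}
By the last equality and Poincar\'e's inequality, $u^\eps$ is bounded in $H^1_0(D)$.
Take any sequence $\eps\to0$ along which $u^\eps$ converges weakly in $H^1_0(D)$,
and call the limit $\ou$. By Rellich's theorem, $u^\eps_\pm\to\ou_\pm$ strongly in
$L^2(D)$, hence also weakly in $H^1_0(D)$. Since $\J_0$ is strictly convex and
differentiable, with Euler--Lagrange equation (\ref{eq:lim}), it suffices to check
that $\ou$ solves (\ref{eq:lim}): it is then the unique minimizer, and the whole
family converges to it.

We use two lemmas:

\begin{lemma}\label{lem:plus}
$u^\eps_+\to\ou_+$ strongly in $H^1_0(D)$.
\end{lemma}

\begin{lemma}\label{lem:minus}
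For every $\vphi\in C_c^\infty(D)$,
$$
\lim_{\eps\to0}L_\eps(\vphi w^\eps)=\alpha_0\int_D\vphi\,\ou_-\,dx .
$$
\end{lemma}

Assume them for the moment, and let $\vphi\in C^\infty_c(D)$ be non-negative. By
Proposition \ref{prop:1} (ii), the two functions
$C\sqrt\eps\,\vphi\pm\vphi(1-w^\eps)$ belong to $K_\eps$. Hence (\ref{eq:EL}) yields
$$
|L_\eps(\vphi)-L_\eps(\vphi w^\eps)|\leq C\sqrt\eps\,L_\eps(\vphi)\longrightarrow0,
$$
and Lemma \ref{lem:minus} gives
$$
\int_D\na\ou\cdot\na\vphi-f\vphi\,dx=\lim_{\eps\to0}L_\eps(\vphi)
=\alpha_0\int_D\vphi\,\ou_-\,dx .
$$
Every test function is a difference of two non-negative ones, so this is
(\ref{eq:lim}).
\qed

\vspace{10pt}

{\bf Proof of Lemma \ref{lem:plus}:} Since $u^\eps_-=0$ on $T_\eps$, we have
$\ou_+-u^\eps_-\in K_\eps$. By (\ref{eq:EL}),
$$
L_\eps(\ou_+-u^\eps_+)=L_\eps(\ou_+-u^\eps_-)-L_\eps(u^\eps)\geq0 .
$$
As $\na u^\eps\cdot\na u^\eps_+=|\na u^\eps_+|^2$, this reads
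$$
\int_D|\na u^\eps_+|^2\,dx\leq\int_D\na u^\eps\cdot\na\ou_+\,dx
+\int_Df\,(u^\eps_+-\ou_+)\,dx .
$$
The right-hand side tends to $\int_D|\na\ou_+|^2\,dx$, so the weak convergence of
$u^\eps_+$ is strong.
\qed

\vspace{10pt}

{\bf Proof of Lemma \ref{lem:minus}:} By Proposition \ref{prop:1} (i),
$\vphi w^\eps\to0$ weakly in $H^1_0(D)$. Thus $\int_Df\vphi w^\eps\,dx\to0$ and, by
Lemma \ref{lem:plus}, $\int_D\na u^\eps_+\cdot\na(\vphi w^\eps)\,dx\to0$. Only the
negative part remains:
\begin{align*}
L_\eps(\vphi w^\eps)&=-\int_D\na u^\eps_-\cdot\na(\vphi w^\eps)\,dx+o(1)\\
&=-\int_D\na w^\eps\cdot\na(\vphi u^\eps_-)\,dx
+\int_D(u^\eps_-\na w^\eps-w^\eps\na u^\eps_-)\cdot\na\vphi\,dx+o(1).
\end{align*}
The last integral tends to zero, because $u^\eps_-\to\ou_-$ and $w^\eps\to0$ strongly
in $L^2$, while $\na w^\eps\to0$ weakly and $\na u^\eps_-$ is bounded in $L^2$.
Finally, $\vphi u^\eps_-$ vanishes on $T_\eps$, so (iii) and (iv) give
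$$
-\int_D\na w^\eps\cdot\na(\vphi u^\eps_-)\,dx=\int_Dg^\eps\vphi\,u^\eps_-\,dx
\longrightarrow\alpha_0\int_D\vphi\,\ou_-\,dx .
$$
\qed

\section{Proof of Proposition \ref{prop:1}: A single hole}\label{sec:one}

In this section, we work in one cell, which we center at the origin.

\begin{lemma}\label{lem:one}
Let $0<\eps<1$ and let $S\subset B_{\eps/4}$ satisfy $\capa(S)=\eps^n\gamma$ with
$\gamma\leq\og$. Then there exist $w\in H^1_0(B_{\eps/2})$ and
$g\in C_c^\infty(B_{\eps/2})$ such that:
\begin{enumerate}
\item[(a)] $\int|\na w|^2\,dx\leq4\eps^n\gamma$.
\item[(b)] $|w-1|\leq C\sqrt\eps$ on $S$.
\item[(c)] $\int\na w\cdot\na v\,dx=-\int gv\,dx$ for every $v\in H^1(B_{\eps/2})$
with $v=0$ on $S$.
\item[(d)] $0\leq g\leq C$ and $\int g\,dx=\eps^n\gamma$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Fix a radial function $\rho\in C_c^\infty(B_{1/8})$ with $\rho\geq0$ and
$\int\rho\,dx=1$, and put $\rho_\eps(x)=\eps^{-n}\rho(x/\eps)$. Fix also
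$\eta\in C^\infty_c(B_{\eps/2})$ equal to $1$ near $\overline B_{3\eps/8}$.
\vspace{10pt}

\noindent{\it Step 1: The capacitary potential.} The competitors in (\ref{eq:cap})
form a non-empty closed convex subset of $X$, so there is a unique minimizer $U$.
Since $\min(U,1)$ is a competitor with no larger energy, $U=1$ on $S$. Comparing $U$
with $U+tv$ for $t>0$, we get
\begin{equation}\label{eq:U}
\int\na U\cdot\na v\,dx\geq0\quad\mbox{ for all $v\in X$ with $v\geq0$ on $S$,}
\end{equation}
with equality if $v=0$ on $S$ (use $\pm v$). Hence $\mu=-\Delta U$ is a non-negative
distribution in $B_1$, that is, a measure, and it is supported in
$\overline B_{\eps/4}$. Taking $v=\eta-U$, we find its mass:
\begin{equation}\label{eq:mass}
\mu(B_1)=\int\na U\cdot\na\eta\,dx=\int|\na U|^2\,dx=\eps^n\gamma .
\end{equation}

\noindent{\it Step 2: Mollification.} We define
$$
V=\rho_\eps*U,\qquad g=\rho_\eps*\mu,\qquad w=(U-V)|_{B_{\eps/2}} .
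$$
Then $g$ is supported in $\overline B_{3\eps/8}$, and $-\Delta V=g$ in $B_{\eps/2}$. If
$3\eps/8<|x|<\eps/2$, the function $U$ is harmonic in $B_{\eps/8}(x)$, so $V(x)=U(x)$
by the mean value property. Therefore $w$ is supported in $\overline B_{3\eps/8}$ as
well, and $w\in H^1_0(B_{\eps/2})$.
\vspace{10pt}

\noindent{\it Step 3: The four properties.} Property (a) holds because
$\|\na V\|_{L^2}\leq\|\na U\|_{L^2}$, and (d) follows from (\ref{eq:mass}) and
$0\leq\rho_\eps\leq C\eps^{-n}$.

On $S$ we have $w-1=-V$. With $q=2n/(n-1)$, Sobolev's inequality gives
$\|U\|_{L^q(B_1)}\leq C\|\na U\|_{L^2}\leq C\eps^{n/2}$ in every dimension $n\geq2$.
By H\"older's inequality,
$$
|V|\leq\|\rho_\eps\|_{L^{q'}}\|U\|_{L^q(B_1)}\leq C\eps^{-(n-1)/2}\,\eps^{n/2}
=C\sqrt\eps\quad\mbox{ in }B_{\eps/2},
$$
which proves (b).

Finally, let $v$ be as in (c). Then $\eta v$ belongs to $X$ and vanishes on $S$, and
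$\eta=1$ near the supports of $w$ and $g$. The equality case of (\ref{eq:U}) gives
$$
\int\na w\cdot\na v\,dx=\int\na U\cdot\na(\eta v)\,dx-\int\na V\cdot\na(\eta v)\,dx
=0-\int gv\,dx .
$$
\qed

\section{Proof of Proposition \ref{prop:1}: The whole lattice}\label{sec:all}

Let $w^\eps_k$ and $g^\eps_k$ be the functions given by Lemma \ref{lem:one} for the
hole $S_\eps(k,\omega)$ in the ball $B_{\eps/2}(\eps k)$, extended by zero, and set
$$
w^\eps=\sum_{k\in\ZZ^n}w^\eps_k,\qquad g^\eps=\sum_{k\in\ZZ^n}g^\eps_k .
$$
These balls are disjoint, and at most $C\eps^{-n}$ of them meet $D$. By (a) and
Poincar\'e's inequality in each ball,
$$
\|\na w^\eps\|_{L^2(D)}\leq C,\qquad\|w^\eps\|_{L^2(D)}\leq C\eps,
$$
which gives (i). Property (ii) is (b). For (iii), we extend $v$ by zero, so that it
vanishes on every hole, and we sum (c) over $k$.

\vspace{10pt}

It remains to prove (iv), and this is the only place where probability enters. We
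use the multiparameter ergodic theorem of Dunford and Zygmund \cite{Du,Z} (see also
\cite[Section 6.1]{K}): {\it if $\gamma$ is a bounded stationary ergodic process on
$\ZZ^n$, then almost surely}
\begin{equation}\label{eq:erg}
\frac1{N_1\cdots N_n}\sum_{k_1=0}^{N_1-1}\cdots\sum_{k_n=0}^{N_n-1}\gamma(k,\omega)
\longrightarrow\EE[\gamma(0,\cdot)]\quad\mbox{ as }\min_iN_i\to\infty .
\end{equation}
Fix $\omega$ such that (\ref{eq:erg}) holds for each of the $2^n$ stationary ergodic
processes $\gamma(\pm k_1,\dots,\pm k_n,\omega)$. Let $Q$ be a box with sides parallel
to the axes and one vertex at the origin. Only $O(\eps^{1-n})$ of the balls
$B_{\eps/2}(\eps k)$ meet $\pa Q$, so (d) and (\ref{eq:erg}) yield
$$
\int_Qg^\eps\,dx=\eps^n\sum_{k\,:\,\eps k\in Q}\gamma(k,\omega)+O(\eps)
\longrightarrow\alpha_0|Q| .
$$
By inclusion--exclusion, the indicator functions of such boxes span the step
functions, which are dense in $L^1(\RR^n)$. Since $0\leq g^\eps\leq C$, it follows
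that $\int g^\eps\psi\,dx\to\alpha_0\int\psi\,dx$ for all $\psi\in L^1(\RR^n)$, and in
particular for all $\psi\in L^2(D)$. This proves (iv).
\qed

\end{document}
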